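\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{eg}{Example}
\newtheorem{rmk}[prp]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\blr}[1]{\big\langle#1\big\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\pt}{\mathrm{pt}}
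\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{Rational Connectedness and Symplectic Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By a theorem of McDuff, a closed symplectic 4-manifold containing a symplectic sphere of positive square is rational. We prove a counterpart in every dimension: rational connectedness, in the sense of Gromov-Witten theory, passes to a symplectic manifold from a nonnegative symplectic divisor or complete intersection of nonzero degree, provided the constraints come from the ambient manifold. We impose neither a lower bound on the normal Chern numbers beyond nonnegativity nor a minimality condition on the curve class. The proof combines a quantum Lefschetz formula for symplectic divisors with a vanishing statement for tautological integrals.
\end{abstract}

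\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
A projective manifold is rationally connected as soon as it contains a rational curve with ample normal bundle \cite{KMM}. McDuff \cite{McD90} showed that a symplectic sphere of positive square likewise forces a closed symplectic 4-manifold to be rational. In higher dimensions, a symplectic sphere on its own has no such effect; see Example~\ref{sphere_eg}. Symplectic divisors are more rigid, and it is a basic problem of symplectic birational geometry to determine whether a manifold inherits the rational curves of a positive divisor. Li and Ruan \cite{LR} studied this problem for uniruledness, using curve classes of minimal area. Hu and Ruan \cite{HR} established rational connectedness in the presence of a positive divisor symplectomorphic to a projective space, and for other divisors under numerical assumptions on the normal bundle. We treat all nonnegative divisors, as well as their iterations. The result is Theorem~\ref{main_thm}; its scope is discussed in Remark~\ref{scope_rmk}.\\

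\noindent
All manifolds below are closed and connected, all curves have genus~0, and $H^*$ denotes real cohomology. Let $(X,\omega)$ be a symplectic manifold of real dimension~$2n$ and let $A\in H_2(X;\Z)/\text{torsion}$. For a symplectic submanifold $Y\subset X$, possibly $X$ itself, denote by $\ov\fM_k(Y,A)$ the space of stable $k$-marked pseudoholomorphic maps to~$Y$ whose class in~$X$ is~$A$. It carries evaluation maps~$\ev_i$, cotangent classes~$\psi_i$, and, if $k\ge3$, a stabilization map
$$\st\colon \ov\fM_k(Y,A)\longrightarrow\ov\cM_{0,k}.$$
A complex line bundle $L$ on~$X$ determines classes $\ch_m(L)$ on $\ov\fM_k(Y,A)$. They are the components of the Chern character of the index bundle with fiber $H^0(u^*L)-H^1(u^*L)$ over a map~$u$.\\

\noindent
We call a polynomial~$\Theta$ in the classes
\begin{equation}\label{taut_e}
\st^*\kappa,\qquad \psi_i,\qquad \ev_i^*\alpha,\qquad \ch_m(L),
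\end{equation}
with $\kappa\in H^*(\ov\cM_{0,k})$, $\alpha\in H^*(X)$, and $L$ a line bundle on~$X$, a \textsf{tautological class}. The same expression~$\Theta$ makes sense for every $Y\subset X$. If $k\ge2$ and $x,y\in H^*(Y)$, let
\begin{equation}\label{GW_e}
\blr{x,y;\Theta}_A^Y=\int_{[\ov\fM_k(Y,A)]^{\vir}}\ev_1^*x\;\ev_2^*y\;\Theta\,.
\end{equation}
Classes on~$X$ appearing in the first two slots are understood to be restricted to~$Y$. We write $\pt_Y$ for the Poincar\'e dual of a point of~$Y$.

\begin{dfn}\label{RC_dfn}
A symplectic manifold $(X,\omega)$ is \textsf{rationally connected} if
\begin{equation}\label{RC_e}
\blr{\pt_X,\pt_X;\ \st^*\kappa\;\ev_3^*\alpha_3\cdots\ev_k^*\alpha_k}_A^X\neq0
\end{equation}
for some $A$, $k\ge3$, $\kappa\in H^*(\ov\cM_{0,k})$, and $\alpha_3,\ldots,\alpha_k\in H^*(X)$.
\end{dfn}

\noindent
The numbers in~\eqref{RC_e} are the GW-invariants in the sense of \cite{RT}. If one of them is nonzero, any two points of~$X$ lie on a connected genus~0 $J$-holomorphic curve, for every $\omega$-tame~$J$.

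\begin{dfn}\label{CI_dfn}
A submanifold $V\subset X$ is an \textsf{$A$-nonnegative complete intersection} of type $v_1,\ldots,v_r\in H^2(X;\Z)$ if there are symplectic submanifolds
$$X=V_0\supset V_1\supset\ldots\supset V_r=V$$
such that, for each $j=1,\ldots,r$,
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $V_j$ is Poincar\'e dual in~$V_{j-1}$ to the restriction of~$v_j$;
\item for some $\omega$-tame almost complex structure on~$V_j$, the class~$v_j$ is nonnegative on every holomorphic sphere in~$V_j$ of area at most~$\omega(A)$.
\end{enumerate}
If this holds for every~$A$, we call $V$ \textsf{nonnegative}.
\end{dfn}

\noindent
For $r=1$, the only requirement is that the normal bundle of the divisor~$V$ have nonnegative degree on the relevant spheres. Condition~(b) is automatic if $v_j$ is a positive multiple of~$[\omega]$.

\begin{thm}\label{main_thm}
Suppose $(X,\omega)$ is a symplectic manifold and $V\subset X$ is an $A$-nonnegative complete intersection of type $v_1,\ldots,v_r$ and of real dimension $2\ell>0$ such that
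\begin{equation}\label{deg_e}
\int_V v_j\,\omega^{\ell-1}\neq0\qquad\forall~j=1,\ldots,r.
\end{equation}
If there is a tautological class~$\Theta$ with
\begin{equation}\label{hyp_e}
\blr{\pt_V,\pt_V;\Theta}_A^V\neq0,
\end{equation}
then $X$ is rationally connected. Furthermore, $X$ has nonzero invariants~\eqref{RC_e} with arbitrarily many point insertions.
\end{thm}

\noindent
In many cases, \eqref{hyp_e} holds regardless of how $V$ is embedded.

\begin{crl}\label{main_crl}
Let $V\subset X$ be a nonnegative complete intersection of positive dimension that satisfies~\eqref{deg_e}. Suppose $(V,\omega|_V)$ is deformation equivalent to one of the following projective manifolds:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item the projective line;
\item a rational surface;
\item a rational homogeneous space~$G/P$;
\item a Fano manifold whose pseudoindex is at least half of its complex dimension;
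\item a toric manifold, provided the restriction $H^2(X)\to H^2(V)$ is onto.
\end{enumerate}
Then $X$ is rationally connected and $\pi_1(X)$ is finite. Every projective manifold symplectically deformation equivalent to~$X$ is rationally connected in the sense of algebraic geometry.
\end{crl}

\noindent
Case~(1) has the same hypothesis as McDuff's theorem when $n=2$. Case~(2) with $r=1$ says that a symplectic 6-manifold is rationally connected if it contains a rational surface whose normal bundle is nonnegative and of nonzero degree.

\begin{rmk}\label{scope_rmk}
Theorem~\ref{main_thm} falls short of the strongest conceivable statement in two respects. First, the constraints in~\eqref{hyp_e} come from~$X$, and curve classes in~$V$ that agree in~$X$ are summed over. This is no restriction if $H^*(X)\to H^*(V)$ is onto, and it plays no role in cases (1)--(4) of Corollary~\ref{main_crl}. Second, the invariant of~$X$ that we obtain may involve a nontrivial class~$\kappa$. We do not show that one can take $\kappa=1$, so the conclusions of \cite{HR} remain sharper in the cases covered there.
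\end{rmk}

\begin{rmk}\label{credit_rmk}
The arguments in \cite{HR,LR} compare absolute and relative invariants through a degeneration. We instead write the invariants of~$V$ as integrals over the moduli spaces of maps to~$X$; see Proposition~\ref{QL_prp}. For projective manifolds, this is the quantum Lefschetz formula of \cite{Kon,KKP}. The symplectic proof uses perturbations compatible with a divisor, as in \cite{IP}. Such perturbations are used in \cite[Section~3.1]{TZ} to regularize genus~0 maps to the ambient manifold when the divisor contains no relevant spheres; Lemma~\ref{reg_lmm} extends this to nonnegative divisors. Ideals in quantum cohomology are used to study uniruledness in \cite{McD09}, and their behavior under blowups is studied in \cite{CDJ}.
\end{rmk}

\noindent
In each of the following examples, $V$ is a projective space and satisfies~\eqref{hyp_e}, but $X$ is not rationally connected. They are verified in Section~\ref{eg_subs}.

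\begin{eg}\label{prod_eg}
The fiber $V=\PP^{n-1}\times\pt$ of $X=\PP^{n-1}\times T^2$ is a nonnegative divisor. It fails~\eqref{deg_e}.
\end{eg}

\begin{eg}\label{blowup_eg}
The exceptional divisor~$V$ in the one-point blowup~$X$ of~$T^{2n}$, $n\ge2$, satisfies~\eqref{deg_e}. It is not nonnegative.
\end{eg}

\begin{eg}\label{sphere_eg}
For $n\ge3$ and every $d\ge1$, the manifold $X=\PP^1\times T^{2n-2}$ contains an embedded symplectic sphere~$V$ whose normal bundle has degree $2d-2$.
\end{eg}

\noindent
Section~\ref{GW_sec} collects the properties of GW-invariants that we use. We prove Theorem~\ref{main_thm} in Section~\ref{pf_sec} and deduce Corollary~\ref{main_crl} in Section~\ref{appl_sec}.

\section{Review of genus 0 GW-invariants}
\label{GW_sec}

\noindent
We use the global Kuranishi charts of \cite{AMS1,AMS2}; see also \cite{HS}. Let $J$ be a tame almost complex structure on a symplectic manifold~$Y$, and fix an integral symplectic form~$\Omega$ taming~$J$. For a stable map $u\colon\Sigma\to Y$, the form $u^*\Omega$ determines a Hermitian holomorphic line bundle on~$\Sigma$. A basis of its sections, called a \textsf{framing}, identifies~$\Sigma$ with a fiber of the universal curve $\cC\to\cF$ over a smooth quasi-projective variety of genus~0 stable maps to a projective space. A unitary group~$G$ acts by changing the framing.\\

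\noindent
Let $W$ be a finite-dimensional representation of~$G$ with an equivariant linear map $w\mapsto\nu_w$ to the space of $TY$-valued fiberwise $(0,1)$-forms on $\cC\times Y$ supported away from the nodes. We call $W$ \textsf{regularizing} if the operator
\begin{equation}\label{lin_e}
(\xi,w)\longmapsto D_u\xi+\nu_w
\end{equation}
is onto for every unitarily framed stable $J$-holomorphic map~$u$ of the given degree. Here $D_u$ is the linearization of~$\dbar_J$ at~$u$. In this case, the framed solutions $(u,w)$ of
\begin{equation}\label{pert_e}
\dbar_Ju+\nu_w=0
\end{equation}
near these maps form an oriented topological $G$-manifold~$\cT$, with a fiberwise $C^1$-structure over~$\cF$. The moduli space is the quotient by~$G$ of the zero set of a section of an oriented vector bundle over~$\cT$. One component of this section is~$w$. The others normalize the framing and involve~$u$ only through~$u^*\Omega$. The virtual class is obtained from the Thom class of this bundle, and it is independent of the regularizing~$W$.\\

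\noindent
Let $\fP$ be the smooth Artin stack of $k$-marked nodal genus~0 curves with a line bundle, where $k\ge1$. Such a line bundle is determined, up to a unique isomorphism, by its degrees on the components and its fiber at the first marked point. A complex line bundle~$L$ on~$Y$ therefore gives a continuous map $\cT/G\to\fP$, which does not depend on the choice of the Cauchy-Riemann operators on the bundles~$u^*L$. The class $\ch_m(L)$ is the pull-back of $\ch_m(R\pi_*\cL)$, where $\cL$ is the universal line bundle. All classes~\eqref{taut_e} thus extend over the charts and over the cobordisms between them, and the numbers~\eqref{GW_e} are independent of~$J$.\\

\noindent
The virtual classes are compatible with the forgetful maps and with the gluing maps
$$\gl\colon\ov\fM_{k_1+1}(X,A_1)\times_X\ov\fM_{k_2+1}(X,A_2)\longrightarrow\ov\fM_{k_1+k_2}(X,A_1+A_2);$$
see \cite{FO,Hir}. In particular, the splitting axiom, the divisor equation, and the genus~0 topological recursion relation hold. For projective manifolds, the invariants agree with the algebraic ones \cite{LT,Sie}.\\

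\noindent
Finally, let $v=c_1(L)$. Grothendieck-Riemann-Roch for the universal curve over~$\fP$ expresses $\ch_m(L)$ as a linear combination of classes
\begin{equation}\label{GRR_e}
\pi_*\big(\psi_{k+1}^a\,\ev_{k+1}^*v^b\big),\qquad
\psi_i^a\,\ev_i^*v^b,\qquad
\gl_*\big(\psi_+^a\,\psi_-^{a'}\,\ev_{\bullet}^*v^b\big);
\end{equation}
see \cite[Appendix~1]{CG}. Here $\pi$ forgets the last marked point, $\psi_{\pm}$ are the cotangent classes at the two branches of the node, and $\ev_{\bullet}$ is the evaluation at the node. The class $\ch_m(L)$ pulls back to $\ch_m(L)$ under~$\pi$. Its pull-back under~$\gl$ is the sum of the corresponding classes on the two factors minus $\ev_{\bullet}^*v^m/m!$.

\section{Proof of Theorem~\ref{main_thm}}
\label{pf_sec}

\noindent
In Section~\ref{QL_subs}, we rewrite~\eqref{hyp_e} as a tautological integral on~$X$. Only one of the two point constraints on~$V$ turns into a point constraint on~$X$ in this way, but we are free to choose which one. In Section~\ref{ideal_subs}, we show that many tautological integrals vanish if $X$ is not rationally connected. In Section~\ref{end_subs}, we alternate between the two marked points to bring~\eqref{hyp_e} into the range of this vanishing.

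\subsection{A quantum Lefschetz formula}
\label{QL_subs}

\noindent
Let $V_0\supset\ldots\supset V_r$ be as in Definition~\ref{CI_dfn}.

\begin{prp}\label{QL_prp}
For all $j\in\{1,\ldots,r\}$, $k\ge2$, and $i\in\{1,2\}$, there is a tautological class~$e_{j,i}$ such that
\begin{equation}\label{QL_e}
\blr{x,y;\Theta}_A^{V_j}
=\blr{xv_j,y;\Theta\,e_{j,1}}_A^{V_{j-1}}
=\blr{x,yv_j;\Theta\,e_{j,2}}_A^{V_{j-1}}
\end{equation}
for all $x,y\in H^*(X)$ and all tautological classes~$\Theta$.
\end{prp}

\noindent
For the rest of this subsection, let $Y=V_{j-1}$, $Z=V_j$, and $d=v_j(A)$. If $d<0$, then $\ov\fM_k(Z,A)$ is empty by Definition~\ref{CI_dfn}(b), and we take $e_{j,i}=0$. We thus assume that $d\ge0$.\\

\noindent
Let $J_Z$ be an almost complex structure as in Definition~\ref{CI_dfn}(b). Identify a neighborhood $U$ of~$Z$ in~$Y$ with a disk bundle in the symplectic normal bundle $p\colon\cN\to Z$. A Hermitian connection on~$\cN$ gives a splitting
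$$TU=p^*TZ\oplus p^*\cN,$$
and thus an almost complex structure on~$U$. It is tame if $U$ is small. After shrinking~$U$, extend it to a tame almost complex structure~$J$ on~$Y$.\\

\noindent
Let $L\to Y$ be the line bundle obtained by gluing $p^*\cN$ to the trivial bundle over $Y-Z$ using the tautological section. This section extends to a section~$\sigma$ of~$L$ with zero set~$Z$. By Definition~\ref{CI_dfn}(a), $L$ is the restriction of a line bundle on~$X$ with first Chern class~$v_j$. Choose a function~$\chi$ supported in~$U$ and equal to~1 near~$Z$. Let $\nabla$ be the connection on~$L$ obtained by combining, with weights $\chi$ and $1-\chi$, the pulled-back connection over~$U$ and the connection over $Y-Z$ for which $\sigma$ is parallel. Then $\nabla\sigma$ is $\chi$ times the projection to~$p^*\cN$ and so is $J$-linear. It follows that
\begin{equation}\label{chain_e}
\dbar^{\nabla}(\sigma\circ u)=(\nabla\sigma)\big(\dbar_Ju\big)
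\end{equation}
for every map $u\colon\Sigma\to Y$.\\

\noindent
Define the complex vector bundle $TY(-\log Z)$ by gluing $p^*TZ\oplus\C$ over~$U$ to $TY$ over $Y-Z$ via $(\zeta,c)\mapsto(\zeta,c\sigma)$. It comes with complex-linear bundle maps
$$\varrho\colon TY(-\log Z)\longrightarrow TY\qquad\text{and}\qquad
\theta\colon TY(-\log Z)\longrightarrow\C,\quad\theta(\zeta,c)=\chi c.$$
The map~$\varrho$ is an isomorphism over $Y-Z$, has image $TZ$ over~$Z$, and satisfies
\begin{equation}\label{log_e}
(\nabla\sigma)\circ\varrho=\theta\cdot\sigma.
\end{equation}
We call a space of perturbations~$W$ \textsf{logarithmic} if $\nu_w=\varrho(\mu_w)$ for forms~$\mu_w$ with values in $TY(-\log Z)$ that depend linearly and equivariantly on~$w$. Such a space restricts to a space of perturbations for maps to~$Z$.

\begin{lmm}\label{reg_lmm}
There is a logarithmic~$W$ that is regularizing for both $\ov\fM_k(Y,A)$ and $\ov\fM_k(Z,A)$.
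\end{lmm}

\begin{proof}
Both moduli spaces are compact, and the Peter-Weyl theorem allows us to approximate a given perturbation by elements of finite-dimensional representations of~$G$, as in \cite{AMS2}. It is thus enough to show that, for each stable map~$u$, the cokernel of~$D_u$ is spanned by forms $\varrho(\mu)$ supported away from the nodes. For maps to~$Z$, regarded as such, this holds because $\varrho$ surjects onto~$TZ$.

Let $u\colon\Sigma\to Y$ be a stable $J$-holomorphic map of class~$A$, and let $\Sigma'\subset\Sigma$ be the union of the components mapped into~$Z$. Suppose $\eta$ is a continuous linear functional that annihilates the image of~$D_u$ and all the forms~$\varrho(\mu)$. By~\eqref{chain_e}, $\sigma\circ u$ is holomorphic. Each component outside of~$\Sigma'$ therefore meets~$Z$ in finitely many points, and $\eta$ vanishes on it.

Over~$\Sigma'$, the functional~$\eta$ annihilates the $TZ$-valued forms and so descends to the forms with values in $u^*\cN=u^*L$. Differentiating~\eqref{chain_e} at~$u$, we obtain
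\begin{equation}\label{normal_e}
\dbar^{\nabla}\big((\nabla\sigma)(\xi)\big)=(\nabla\sigma)(D_u\xi)\qquad\text{on}~\Sigma'.
\end{equation}
Every section of $u^*L$ over~$\Sigma'$ is of the form $(\nabla\sigma)(\xi)$ for a section~$\xi$ of $u^*TY$ over~$\Sigma$. Thus, $\eta$ descends to $H^1(\Sigma';u^*L)$. Since $\Sigma'$ is a union of trees of spheres and $u^*L$ has nonnegative degree on each sphere, this group vanishes. So $\eta=0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{QL_prp}}]
Let $\cT_Y$ and $\cT_Z$ be the manifolds of Section~\ref{GW_sec} for $\ov\fM_k(Y,A)$ and $\ov\fM_k(Z,A)$, formed with the same~$\Omega$ and with the space~$W$ of Lemma~\ref{reg_lmm}. For $(u,w)\in\cT_Y$, we endow $u^*L$ with the holomorphic structure
$$\dbar_w=\dbar^{\nabla}+\theta(\mu_w).$$
By \eqref{pert_e}, \eqref{chain_e}, and~\eqref{log_e}, $\dbar_w(\sigma\circ u)=0$.

If $u$ is $J$-holomorphic, then $u^*L$ has nonnegative degree on every component of the domain. For a component mapped into~$Z$, this is Definition~\ref{CI_dfn}(b); any other component carries the nonzero holomorphic section $\sigma\circ u$. After shrinking~$\cT_Y$, the same holds for all of its elements. The spaces $H^0(\Sigma;u^*L)$ therefore form a $G$-equivariant complex vector bundle $\cE\to\cT_Y$ of rank $d+1$, with $\ch_m(\cE)=\ch_m(L)$. It has the equivariant section
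$$\mathfrak s(u,w)=\sigma\circ u,$$
whose zero set coincides with~$\cT_Z$ near the moduli space. Locally, $\cE$ is trivialized by evaluating at $d+1$ suitable smooth points of the domain. In such a trivialization, $\mathfrak s$ is given by the values of $\sigma\circ u$ at these points and is thus fiberwise~$C^1$.

We next check that $\mathfrak s$ is fiberwise transverse to the zero section at each $(u,0)$ with $u(\Sigma)\subset Z$. Its derivative sends an element $(\xi,w)$ of the kernel of~\eqref{lin_e} to $(\nabla\sigma)(\xi)$. Given $\zeta\in H^0(\Sigma;u^*L)$, choose~$\xi_0$ with $(\nabla\sigma)(\xi_0)=\zeta$. By~\eqref{normal_e}, $D_u\xi_0$ takes values in~$TZ$. Since $W$ is regularizing for~$Z$, there are a section~$\xi_1$ of $u^*TZ$ and $w\in W$ such that
$$D_u\xi_1+\nu_w=-D_u\xi_0.$$
The pair $(\xi_0+\xi_1,w)$ is then a preimage of~$\zeta$.

By~\eqref{normal_e}, the quotient of the operator~\eqref{lin_e} for~$Y$ by the operator for~$Z$ is the complex-linear operator~$\dbar^{\nabla}$. The orientation of~$\cT_Z$ is therefore its orientation as the zero set of~$\mathfrak s$. The bundle and the section that cut out the moduli space from~$\cT_Y$ restrict to those for~$\cT_Z$. By the multiplicativity of Thom classes, the inclusion~$\iota$ of the moduli spaces satisfies
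\begin{equation}\label{vir_e}
\iota_*\big[\ov\fM_k(Z,A)\big]^{\vir}=e(\cE)\cap\big[\ov\fM_k(Y,A)\big]^{\vir}.
\end{equation}

A line bundle of nonnegative degree on each component of a genus~0 curve is globally generated. The evaluation homomorphism $\cE\to\ev_i^*L$ is thus onto, and
$$e(\cE)=\ev_i^*v_j\cdot e_{j,i},\qquad\text{where}\quad e_{j,i}=c_d\big(\cE-\ev_i^*L\big).$$
The class $e_{j,i}$ is a polynomial in $\ev_i^*v_j$ and the classes $\ch_m(L)$, and so it is tautological. Since $\iota^*$ preserves the classes~\eqref{taut_e}, \eqref{QL_e} follows from~\eqref{vir_e}.
\end{proof}

\subsection{Ideals and tautological integrals}
\label{ideal_subs}

\noindent
For a graded subspace $I\subset H^*(X)$, let $I^{\perp}$ be its annihilator under the Poincar\'e pairing~$(\cdot,\cdot)$. We say that a multilinear form on $H^*(X)$ \textsf{respects}~$I$ if it vanishes whenever one of its arguments lies in~$I$ and another lies in~$I^{\perp}$. For a tautological class~$\Theta$, let
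$$\Phi_{A,\Theta}(\alpha_1,\ldots,\alpha_k)=\int_{[\ov\fM_k(X,A)]^{\vir}}\ev_1^*\alpha_1\cdots\ev_k^*\alpha_k\;\Theta\,.$$
We call $I$ an \textsf{ideal} if the forms $\Phi_{A,1}$ respect~$I$ for all~$A$ and all $k\ge3$. The space $I^{\perp}$ is then an ideal as well. By the case $A=0$, $k=3$, an ideal is closed under the cup product with any class.

\begin{lmm}\label{van_lmm}
If $I$ is an ideal, then $\Phi_{A,\Theta}$ respects~$I$ for every tautological class~$\Theta$. In particular,
$$\blr{x,y;\Theta}_A^X=0\qquad\forall~x\in I,~y\in I^{\perp}.$$
\end{lmm}

\begin{proof}
The following operations preserve the property of respecting~$I$:
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item taking linear combinations and permuting the arguments;
\item fixing an argument or multiplying it by a fixed class;
\item contracting an argument of one form with an argument of another form using the class $\Delta$ of the diagonal of~$X^2$.
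\end{enumerate}
Only the last claim needs an explanation. Suppose $x\in I$ and $y\in I^{\perp}$ are among the arguments of the contraction. If they enter the same form, that form vanishes. Otherwise, we may assume that $x$ enters the first form and $y$ the second. Since the Poincar\'e pairing vanishes on $I\times I^{\perp}$,
$$\Delta\in I^{\perp}\otimes H^*(X)+H^*(X)\otimes I.$$
The first summand is annihilated by the first form and the second summand by the second form.

It remains to obtain $\Phi_{A,\Theta}$ from the forms $\Phi_{A',1}$ with at least three arguments by these operations. Forms with one argument respect~$I$ trivially. We may assume that $\Theta$ is a monomial, and we absorb its factors $\ev_i^*\alpha$ into the arguments.

Suppose first that $\Theta$ is a monomial in the classes~$\psi_i$. We induct on its degree. If $k\ge3$ and the degree is positive, the topological recursion relation writes $\Phi_{A,\Theta}$ as a sum of contractions of forms of lower degree. If $k=2$, then $A\neq0$. The divisor equation for a class $b\in H^2(X)$ with $b(A)\neq0$ then expresses $\Phi_{A,\Theta}$ through a three-point form of the same degree and two-point forms of lower degree.

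Suppose next that $\Theta$ also contains factors $\ch_m(L)$. We induct on their number and replace one of them by the classes~\eqref{GRR_e}. A class of the first kind gives a form with one more argument, which is fixed to be~$v^b$. The comparison of $\pi^*\psi_i$ with~$\psi_i$ adds $k$-point forms in which the $i$-th argument is multiplied by~$v^b$. A class of the second kind also gives a form of the latter type. A class of the third kind gives a sum of contractions. By the last paragraph of Section~\ref{GW_sec}, each resulting form has fewer factors $\ch_m(L)$.

Finally, suppose $\Theta$ contains a factor $\st^*\kappa$ with $\deg\kappa>0$. By \cite{Keel}, $\kappa$ is a sum of classes pushed forward from boundary divisors. The splitting axiom writes $\Phi_{A,\Theta}$ as a sum of contractions of forms with fewer than $k$ arguments, and we conclude by induction on~$k$.
\end{proof}

\noindent
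For $k\ge3$, a class~$A$, and homogeneous $\alpha_3,\ldots,\alpha_k\in H^*(X)$, define an operator~$T$ on $H^*(X)$ by
$$(Tx,y)=\Phi_{A,1}(x,y,\alpha_3,\ldots,\alpha_k).$$
A graded subspace is an ideal if and only if it is preserved by all such operators. Thus, the span $N$ of the classes $T_s\cdots T_1(\pt_X)$ with $s\ge0$ is the smallest ideal containing~$\pt_X$.

\begin{lmm}\label{N_lmm}
Either $N\subset N^{\perp}$, or $X$ has nonzero invariants~\eqref{RC_e} with arbitrarily many point insertions.
\end{lmm}

\begin{proof}
If $\pt_X\in N^{\perp}$, then $N\subset N^{\perp}$ by the minimality of~$N$. Otherwise, $N$ contains a nonzero class of degree~0. So $1=S(\pt_X)$ for some polynomial~$S$ in the operators~$T$, and
\begin{equation}\label{many_e}
\int_X\pt_X\cup S(\pt_X)\cup\ldots\cup S(\pt_X)=1
\end{equation}
for any number of factors. The left-hand side is a linear combination of iterated contractions of the forms $\Phi_{A,1}$. It therefore suffices to show that the contraction of $\Phi_{A_1,\st^*\kappa_1}$ with $\Phi_{A_2,\st^*\kappa_2}$ is a linear combination of forms $\Phi_{A_1+A_2,\st^*\kappa}$ with some additional arguments fixed.

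Add $s$ marked points to the first form and insert classes $b_1,\ldots,b_s\in H^2(X)$ at them. Let $\kappa$ be the push-forward, under the gluing map, of the product of the pull-back of~$\kappa_1$ with~$\kappa_2$. By the splitting and divisor axioms, the resulting form is the sum, over all decompositions $A_1'+A_2'=A_1+A_2$, of the contractions of $\Phi_{A_1',\st^*\kappa_1}$ with $\Phi_{A_2',\st^*\kappa_2}$ weighted by
$$b_1(A_1')\cdots b_s(A_1').$$
By Gromov compactness, only finitely many classes~$A_1'$ contribute. Some polynomial function on $H_2(X;\mathbb R)$ equals~1 at~$A_1$ and vanishes at the others. The corresponding linear combination is the required contraction.
\end{proof}

\subsection{Completion of the proof}
\label{end_subs}

\noindent
Denote the nonzero number in~\eqref{hyp_e} by~$c$. We first show that, for each $j=0,\ldots,r$,
\begin{equation}\label{claim_e}
\text{there exists}\quad y_j\in N\quad\text{such that}\quad y_j|_{V_j}=\pt_{V_j}.
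\end{equation}
For $j=0$, take $y_0=\pt_X$. Suppose $j\ge1$ and $y_{j-1}$ has been found. By~\eqref{deg_e}, some scalar multiple~$\gamma$ of $v_j\,[\omega]^{\ell-1}$ restricts to~$\pt_V$. We apply the first equality in~\eqref{QL_e} to each of the inclusions $V_r\subset\ldots\subset V_{j-1}$ and obtain
$$c=\blr{\gamma,\gamma;\Theta}_A^{V}=\blr{\gamma\,v_j\cdots v_r,\ \gamma;\ \Theta'}_A^{V_{j-1}}$$
for a tautological class~$\Theta'$. The first insertion on the right restricts to the point class of the connected manifold~$V_{j-1}$, and so it can be replaced by~$y_{j-1}$. We then apply the second equality in~\eqref{QL_e} to each of the inclusions $V_{j-1}\subset\ldots\subset V_0$ and obtain
$$c=\blr{y_{j-1},\ \gamma\,v_1\cdots v_{j-1};\ \Theta''}_A^X$$
for another tautological class~$\Theta''$.\\

\noindent
Since $c\neq0$ and $y_{j-1}\in N$, Lemma~\ref{van_lmm} shows that $\gamma\,v_1\cdots v_{j-1}\notin N^{\perp}$. This class is divisible by $v_1\cdots v_j$, and $N^{\perp}$ is closed under cup products. Thus, $v_1\cdots v_j\notin N^{\perp}$. As $v_1\cdots v_j$ is Poincar\'e dual to~$V_j$ in~$X$, some homogeneous element $y_j\in N$ integrates to~1 over~$V_j$. This establishes~\eqref{claim_e}.\\

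\noindent
We now use $y_r$ for both point constraints in~\eqref{hyp_e}. By~\eqref{QL_e},
$$c=\blr{y_r,y_r;\Theta}_A^V=\blr{y_r\,v_1\cdots v_r,\ y_r;\ \Theta'''}_A^X=\blr{\pt_X,y_r;\Theta'''}_A^X$$
for a tautological class~$\Theta'''$. By Lemma~\ref{van_lmm}, $y_r\notin N^{\perp}$. Since $y_r\in N$, the first alternative of Lemma~\ref{N_lmm} fails. The second alternative is the conclusion of Theorem~\ref{main_thm}.

\section{Details on the applications and examples}
\label{appl_sec}

\subsection{Proof of Corollary~\ref{main_crl}}

\noindent
We verify~\eqref{hyp_e} in each case. The class
$$c_1(V)=\big(c_1(X)-v_1-\ldots-v_r\big)\big|_V$$
comes from~$X$. It can thus be used in~$\Theta$, and it takes the same value on all classes $B\in H_2(V;\Z)$ with a given image~$A$. The left-hand side of~\eqref{hyp_e} is the sum of the usual invariants of~$V$ over these classes~$B$.\\

\noindent
(1) Take $A=[V]$, $k=2$, and $\Theta=1$. Only the maps of degree~1 contribute, and the invariant is~1.\\

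\noindent
(2) We may assume that $V$ is $\PP^1\times\PP^1$ or a blowup of~$\PP^2$ at general points. The first surface is covered by~(3). For the second, let $A$ be the image of the class of a general line, $k=2$, and $\Theta=1$. Each contributing class~$B$ satisfies $c_1(V)(B)=3$. By \cite[Theorem~4.1]{GP}, the invariants of such a blowup with a positive number of point insertions count rational curves, and so they are nonnegative. The class of the line contributes~1.\\

\noindent
(3) By \cite{FW}, the quantum product of two Schubert classes of $G/P$ is nonzero. By Kleiman transversality, its coefficients in the Schubert basis are nonnegative. Choose a class $B$ that occurs in the quantum square of~$\pt_V$, and let $s$ be the complex dimension of the Schubert varieties in the corresponding coefficient. Let $A$ be the image of~$B$, $k=3$, and $\Theta=\ev_3^*c_1(V)^s$. Since $c_1(V)$ is ample, every class with image~$A$ contributes nonnegatively, and $B$ contributes positively.\\

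\noindent
(4) Let $\ell$ be the complex dimension of~$V$. By \cite[Theorem~4.1]{Wu}, the assumption on the pseudoindex implies that the invariant with two point insertions and the class $\psi_1^{c_1(V)(B)-\ell-1}$ is nonnegative for every~$B$ with $c_1(V)(B)\ge\ell+1$, and positive for some such~$B$. Let $A$ be the image of the latter class and $\Theta$ this power of~$\psi_1$.\\

\noindent
(5) By \cite{Tau}, a projective toric manifold has a nonzero genus~0 invariant with two point insertions. The ring $H^*(V)$ is generated by~$H^2(V)$, so all other insertions come from~$X$. The group $H_2(V;\Z)$ is torsion-free, so distinct curve classes in~$V$ have distinct images in $H_2(X;\Z)/\text{torsion}$.\\

\noindent
By Theorem~\ref{main_thm}, $X$ is rationally connected in all five cases. The finiteness of $\pi_1(X)$ is then a theorem of Pieloch \cite{Pie}; we recall why a class~$\kappa$ in~\eqref{RC_e} does not affect it. Let $\widetilde X$ be the universal cover of~$X$. The domains of genus~0 stable maps are simply connected, so $\ev_1\times\ev_2$ lifts to the connected cover
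$$\big(\widetilde X\times\widetilde X\big)\big/\pi_1(X)\longrightarrow X\times X.$$
If $\pi_1(X)$ is infinite, this cover is noncompact. The class $\pt_X\times\pt_X$ then pulls back to zero, and all invariants~\eqref{RC_e} vanish.\\

\noindent
If a projective manifold is deformation equivalent to~$X$, it also has a nonzero invariant~\eqref{RC_e}. Any two of its points are thus joined by a chain of rational curves, and it is rationally connected by \cite{KMM}.

\subsection{Examples~\ref{prod_eg}--\ref{sphere_eg}}
\label{eg_subs}

\noindent
In all three examples, $\pi_1(X)$ is infinite, and so $X$ is not rationally connected. The normal bundle of~$V$ is trivial in Example~\ref{prod_eg} and is $\mathcal O(-1)$ in Example~\ref{blowup_eg}. This gives the claims made there.\\

\noindent
For Example~\ref{sphere_eg}, identify a small ball in $T^{2n-2}$ with a ball in~$\C^{n-1}$. Since $n\ge3$, there is a smooth embedding $\varphi\colon\PP^1\to\C^{n-1}$ that is holomorphic near $0$ and~$\infty$. For small $\epsilon>0$, the map
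$$u\colon\PP^1\longrightarrow\PP^1\times T^{2n-2},\qquad u(z)=\big(z^d,\epsilon\varphi(z)\big),$$
is an embedding. Near $0$ and~$\infty$, it is a holomorphic immersion. Elsewhere, the area form pulled back from the first factor is bounded below and dominates the term of order~$\epsilon^2$ coming from the second factor. The image of~$u$ is therefore symplectic. The class $c_1(X)$ has degree~$2d$ on it, so its normal bundle has degree $2d-2$.

\end{document}
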